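# A short proof of the tree property at double successors of singular cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golshani and Mohammadpour used a strong cardinal $\kappa$ and a measurable cardinal above it to force the tree property at $\kappa^{++}$, with $\kappa$ a singular strong limit of any prescribed cofinality. We deduce their theorem from a half-page lemma: over a Mitchell extension, every $\kappa$-centered forcing preserves the tree property at $\kappa^{++}$. No embedding is lifted through Magidor forcing, and no quotient involving it is analysed.

## 1. Introduction

The tree property $\mathrm{TP}(\lambda)$ says that every $\lambda$-tree has a cofinal branch.

**Theorem 1** (Golshani–Mohammadpour [5]). *Let $\kappa$ be strong, let $\lambda>\kappa$ be measurable, and let $\delta<\kappa$ be regular. There is a generic extension in which*

1. *$2^\kappa=\kappa^{++}=\lambda$;*
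2. *$\kappa$ is a singular strong limit cardinal of cofinality $\delta$;*
3. *$\mathrm{TP}(\kappa^{++})$ holds.*

### Known proofs

Cummings and Foreman [3] obtained the conclusion for $\delta=\omega$, starting with $\kappa$ supercompact. Following their method, [5] builds Magidor forcing into Mitchell's collapse and studies the Knaster property of a quotient of two Magidor extensions. Golshani and Poveda [6] extended this approach to weakly compact $\lambda$ and larger values of $2^\kappa$.

The simplest previous argument that I know is due to Honzik and Stejskalová [8]. They show that the tree property in the extension by Mitchell's forcing $\mathbb M$ survives every $\kappa^+$-cc forcing $\mathbb Q$ belonging to the intermediate Cohen extension. They lift an embedding $j$ through $\mathbb M*\dot{\mathbb Q}$ and show that the quotient $j(\mathbb M*\dot{\mathbb Q})/(\mathbb M*\dot{\mathbb Q})$ is a projection of the product of another quotient and a term forcing. They then verify chain conditions in intermediate models and apply two branch lemmas, Kurepa's and Unger's [13].

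### What is new

Lemma 3 replaces that whole argument. From a $\mathbb Q$-name for a tree it finds, before forcing with $\mathbb Q$, a set with $\kappa$ points on each high level that will contain a subtree of full height. Kurepa's lemma then gives a branch. The lifting through $\mathbb Q$, the two quotients, the projection onto the quotient and Unger's lemma are not needed.

The lemma assumes more than the chain condition, namely that $\mathbb Q$ is $\kappa$-centered, but this is immediate for Magidor forcing. In return, $\mathbb Q$ may lie anywhere in the Mitchell extension. Whether the restriction to the Cohen extension can be removed is left open in [8]. Corollary 5 removes it for centered forcing over our version of Mitchell's model.

The other two ingredients are classical: the basic properties of Mitchell's forcing, and the presence of enough measures on $\kappa$ afterwards. A reader who takes them as known, as [8] does, needs only Section 2, Corollary 5 and Section 4. For completeness we prove both. In particular, we do not need Woodin's indestructibility theorem for strong cardinals, which is quoted in [5].

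### Conventions and quoted results

A poset is *$\mu$-closed* if decreasing sequences of length less than $\mu$ have lower bounds. It is *$\kappa$-centered* if it is a union of $\kappa$ downward directed sets. (Up to Boolean completion, this is the usual notion.) Such a poset is $\kappa^+$-cc.

For normal measures on $\kappa$, the Mitchell order $U'\lhd U$ means that for some sequence $\langle U'_\alpha:\alpha<\kappa\rangle$ and all $X\subseteq\kappa$,
$$X\in U'\iff\{\alpha:X\cap\alpha\in U'_\alpha\}\in U.$$
This is a strict partial order.

We use textbook facts on forcing: Easton's lemma, the Lévy–Solovay theorem, Easton iterations and lifting of embeddings (see [2]). Beyond these we quote two results.

**Fact A** (Magidor [9]). *If $\delta<\kappa$ is regular and there is a $\lhd$-increasing $\delta$-sequence of normal measures on $\kappa$, then some $\kappa$-centered forcing of size $2^\kappa$ preserves cardinals and makes $\kappa$ a strong limit cardinal of cofinality $\delta$.*

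Here each directed set consists of the conditions with a given finite stem.

**Fact B** (Gitik–Shelah [4]). *If $\kappa$ is strong, there is $\ell:\kappa\to V_\kappa$ such that every set is $j(\ell)(\kappa)$ for some elementary $j:V\to M$ with $M$ transitive and critical point $\kappa$.*

## 2. The preservation lemma

**Lemma 2** (Kurepa). *A tree of height $\kappa^{++}$ whose levels from some $\gamma_0$ on have size at most $\kappa$ has a cofinal branch.*

*Proof.* For each $\alpha>\gamma_0$ of cofinality $\kappa^+$, pick a node $t_\alpha$ of level $\alpha$. Since that level has size at most $\kappa$, there is $\gamma_\alpha\in[\gamma_0,\alpha)$ such that nodes of level $\alpha$ with the same predecessor at level $\gamma_\alpha$ have the same set of predecessors. By Fodor's lemma, $\gamma_\alpha$ and the predecessor of $t_\alpha$ at level $\gamma_\alpha$ are constant on an unbounded set of $\alpha$. The strict predecessors of these $t_\alpha$ form a cofinal branch. ∎

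**Lemma 3.** *Let $\kappa$ be an infinite cardinal of $W$, and let $\lambda=(\kappa^{++})^W$. Suppose that in some generic extension $W'$ of $W$:*

- **(a)** *there is an elementary $J:W\to N$ with $N$ transitive and critical point $\lambda$;*
- **(b)** *the range of every function $\kappa\to W$ is contained in a set of $W$ that has size at most $\kappa$ in $W$;*
- **(c)** *if $Z\subseteq\lambda$ and $Z\cap\gamma\in W$ for all $\gamma<\lambda$, then $Z\in W$.*

*Then every $\kappa$-centered forcing of $W$ forces $\mathrm{TP}(\lambda)$ over $W$.*

*Proof.* Work in $W$. Let $\mathbb Q=\bigcup_{s<\kappa}Q_s$ with each $Q_s$ directed, and let $\dot T$ name a $\lambda$-tree. We may assume it is forced that level $\gamma$ is a subset of $\{\gamma\}\times\kappa^+$ containing $(\gamma,0)$. For $y\in\lambda\times\kappa^+$ put
$$B_s(y)=\{x:\text{some }q\in Q_s\text{ forces }x<_{\dot T}y\}.$$
Any two conditions of $Q_s$ have a common extension in $Q_s$. Hence $B_s(y)$ has at most one point on each level, so it is a partial function from $\lambda$ to $\kappa^+$. For the same reason,
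$$x=(\gamma,\xi)\in B_s(y)\quad\Longrightarrow\quad B_s(y)\restriction\gamma=B_s(x).\tag{1}$$

In $W'$, let $b_s=J(B)_s(\lambda,0)$, again a partial function from $\lambda$ to $\kappa^+$. If $x=(\gamma,\xi)\in b_s$, then (1) and elementarity give
$$b_s\restriction\gamma=J(B_s(x))=B_s(x)\in W.$$
So if $b_s$ has unbounded domain, then $b_s\in W$ by (c), coding $(\gamma,\xi)$ as $\kappa^+\cdot\gamma+\xi$.

By (b), the $b_s$ with unbounded domain all belong to one family $F\in W$ of at most $\kappa$ partial functions from $\lambda$ to $\kappa^+$. Also by (b), the domains of the other $b_s$ have a common bound $\gamma_0<\lambda$. Put
$$S=(\gamma_0\times\kappa^+)\cup\bigcup F.$$
Then $S\in W$, and $S$ has at most $\kappa$ points on each level $\gamma\ge\gamma_0$. Let
$$Y=\{\alpha<\lambda: B_s(\alpha,0)\subseteq S\text{ for all }s<\kappa\}.$$
Since $b_s\subseteq S\subseteq J(S)$ for all $s$, we have $\lambda\in J(Y)$. Thus $Y$ is unbounded in $\lambda$.

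Now force with $\mathbb Q$ over $W$. Every predecessor of $(\alpha,0)$ in $T$ lies in some $B_s(\alpha,0)$. So the strict predecessors of the nodes $(\alpha,0)$, $\alpha\in Y$, form a subtree of height $\lambda$ contained in $S$. By Lemma 2 it has a cofinal branch. ∎

The relations "$x\in B_s(y)$" form a system of the kind used by Magidor and Shelah [10]. Honzik, Lambie-Hanson and Stejskalová [7] used guessing models, which are related to (c), to show that centered forcing adds no weak Kurepa trees and that Cohen forcing preserves the tree property.

## 3. Mitchell's forcing

Conditions (a)–(c) are classical properties of Mitchell's collapse [11]. We verify them for a version that uses propositional formulas in place of names. The proof of (c) follows Mitchell's mixing argument [11, 12].

Assume $\kappa^{<\kappa}=\kappa$. Take a propositional variable $v_\xi$ for each ordinal $\xi$. A *$\beta$-term* is a finite propositional formula in the variables $v_\xi$, $\xi<\beta+\kappa$. For an ordinal $\eta$ that is a multiple of $\kappa$, define two posets ordered by reverse inclusion:

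- $\mathbb A_\eta$ is the Cohen poset of partial functions $a:\eta\to2$ of size less than $\kappa$. We regard these as partial truth assignments.
- $\mathbb L_\eta$ consists of the partial functions $p$ on $\eta$ of size at most $\kappa$ such that each $p(\beta)$ is a $\beta$-term.

The poset $\mathbb M_\eta=\mathbb M(\kappa,\eta)$ has underlying set $\mathbb A_\eta\times\mathbb L_\eta$. We put $(b,q)\le(a,p)$ if $b\supseteq a$, $\operatorname{dom}q\supseteq\operatorname{dom}p$, and for each $\beta\in\operatorname{dom}p$ the terms $p(\beta)$ and $q(\beta)$ agree under every truth assignment extending $b$.

This poset is $\kappa$-closed: take the union of the first coordinates, and at each $\beta$ take the first term that appears. A generic filter $m$ yields a Cohen generic $g:\eta\to2$. It also yields $x:\eta\to2$, where $x(\beta)$ is the value of $p(\beta)$ under $g$, for any $(a,p)\in m$ with $\beta\in\operatorname{dom}p$.

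**Lemma 4.** *Let $\lambda>\kappa$ be inaccessible.*

1. *Every $\kappa$-sequence of ordinals added by $\mathbb M_\eta$ lies in $V[g]$. Hence its range is covered by a set of size at most $\kappa$ in $V$, and $\kappa^+$ is preserved.*
2. *$\mathbb M_\lambda$ is $\lambda$-cc and forces $2^\kappa=\kappa^{++}=\lambda$.*
3. *If $\eta>\lambda$, then $\mathbb M_\lambda$ is a complete subforcing of $\mathbb M_\eta$, and the corresponding extensions $V[m]\subseteq V[m']$ satisfy (c).*

*Proof.* (1) The identity is a projection from the product $\mathbb A_\eta\times\mathbb L_\eta$ onto $\mathbb M_\eta$. Indeed, if $(b,q)\le(a,p)$, then replacing $q$ by $p$ on $\operatorname{dom}p$ gives an equivalent condition that extends $(a,p)$ in the product. The first factor is $\kappa^+$-cc and the second is $\kappa^+$-closed, so Easton's lemma applies.

(2) The $\Delta$-system lemma gives the chain condition, and (1) then gives $2^\kappa=\lambda$. Let $\mu\in(\kappa,\lambda)$ be a cardinal of $V$. Cut $g\restriction\mu$ into $\mu$ consecutive blocks of length $\kappa$. These are pairwise distinct elements of ${}^\kappa2$. Cut $[\mu,\mu+\kappa^+)$ into $\kappa^+$ intervals of length $\kappa$. Any $p$ is undefined on one of these intervals, and we can fill that interval with the variables of any prescribed block. By density, every block occurs among the $\kappa^+$ corresponding blocks of $x$. So $|\mu|=\kappa^+$ in the extension.

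(3) Restriction of both coordinates to $\lambda$ preserves the order, since a $\beta$-term with $\beta<\lambda$ mentions only variables below $\lambda$. If $w\in\mathbb M_\lambda$ extends $u\restriction\lambda$, then replacing $u\restriction\lambda$ by $w$ in $u$ gives a common extension of $u$ and $w$. So $\mathbb M_\lambda$ is a complete subforcing. It also follows that, for an $\mathbb M_\lambda$-name $\sigma$, conditions with the same restriction to $\lambda$ cannot decide "$\xi\in\sigma$" in opposite ways.

Suppose $(a_0,p_0)$ forces that $\dot Z$ is a counterexample to (c).

**Claim.** *For all $a\supseteq a_0$ and $p\supseteq p_0$ there are $q\supseteq p$, $\xi<\lambda$ and $a^0,a^1\supseteq a$ such that*
$$a^0\restriction\lambda=a^1\restriction\lambda,\qquad(a^0,q)\Vdash\xi\notin\dot Z,\qquad(a^1,q)\Vdash\xi\in\dot Z.$$

To prove this, take a generic $m'$ containing $(a,p)$, and let $m=m'\cap\mathbb M_\lambda$. The set
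$$\{\xi<\lambda:\text{some }u\le(a,p)\text{ with }u\restriction\lambda\in m\text{ forces }\xi\in\dot Z\}$$
belongs to $V[m]$ and contains $Z$, so it has an element $\xi\notin Z$. Thus there are $(a^0,p^0),(a^1,p^1)\le(a,p)$, with restrictions in $m$, that force $\xi\notin\dot Z$ and $\xi\in\dot Z$ respectively.

By extending these conditions, arrange that their restrictions to $\lambda$ are equal, that $\operatorname{dom}p^0=\operatorname{dom}p^1$, and that $a^0(\zeta)=0$ and $a^1(\zeta)=1$ for some $\zeta\in[\lambda,\lambda+\kappa)$. Let $q$ agree with $p$ on $\operatorname{dom}p$. For the other $\beta\in\operatorname{dom}p^0$, put
$$q(\beta)=\begin{cases}p^0(\beta)&\text{if }\beta<\lambda,\\ (\neg v_\zeta\wedge p^0(\beta))\vee(v_\zeta\wedge p^1(\beta))&\text{if }\beta\ge\lambda.\end{cases}$$
Each $q(\beta)$ is a $\beta$-term, and $(a^i,q)\le(a^i,p^i)$ for $i=0,1$. This proves the claim.

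Working in $V$, start with $p=p_0$ and $y=\operatorname{dom}a_0$, and perform $\kappa$ rounds. In each round, apply the claim in turn to every $a\supseteq a_0$ with domain contained in $y$, enlarging $p$ each time. There are at most $\kappa^{<\kappa}=\kappa$ such $a$. Then add the domains of the resulting $a^0,a^1$ to $y$. Take unions at limits.

We end with $p^*$ and $y^*$ of size at most $\kappa$, and a strict bound $\gamma<\lambda$ for all the $\xi$ used. As $\kappa$ is regular, every $a\supseteq a_0$ with domain contained in $y^*$ has been treated.

Choose $(b,r)\le(a_0,p^*)$ forcing $\dot Z\cap\gamma=\sigma$ for some $\mathbb M_\lambda$-name $\sigma$. Let $a^0,a^1,\xi$ be witnesses chosen for $a=b\restriction y^*$. Then $(b\cup a^0,r)$ and $(b\cup a^1,r)$ are conditions with the same restriction to $\lambda$ that decide "$\xi\in\sigma$" in opposite ways. This is a contradiction. ∎

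**Corollary 5.** *If $\kappa^{<\kappa}=\kappa$ and $\lambda>\kappa$ is measurable, then over the extension by $\mathbb M(\kappa,\lambda)$ every $\kappa$-centered forcing forces $\mathrm{TP}(\kappa^{++})$.*

*Proof.* Let $J:V\to N$ be the ultrapower by a measure on $\lambda$. Then $J$ fixes each element of $\mathbb M_\lambda$, and $J(\mathbb M_\lambda)=\mathbb M_{J(\lambda)}$. Given an $\mathbb M_\lambda$-generic $m$, force to extend it to an $\mathbb M_{J(\lambda)}$-generic $m'$. Then $J$ lifts to $V[m]\to N[m']$. By Lemma 4, Lemma 3 applies to $W=V[m]$ and $W'=V[m']$. ∎

## 4. Proof of Theorem 1

**Proposition 6.** *Let $\kappa$ be strong and $\lambda>\kappa$ inaccessible. There is a forcing $\mathbb P$ of size $\kappa$, preserving $\kappa^{<\kappa}=\kappa$, such that $\mathbb P*\dot{\mathbb M}(\kappa,\lambda)$ forces that there is a $\lhd$-increasing $\kappa$-sequence of normal measures on $\kappa$.*

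This follows at once from the theorem of Woodin quoted in [5, Theorem 3.1], which keeps $\kappa$ strong in the Cohen extension: by Lemma 4(1), the rest of Mitchell's forcing adds no subsets of $\kappa$. Section 5 gives a direct proof that does not use Woodin's theorem.

*Proof of Theorem 1.* Let $W$ be an extension by $\mathbb P*\dot{\mathbb M}(\kappa,\lambda)$. The cardinal $\lambda$ remains measurable after the small forcing $\mathbb P$. So $2^\kappa=\kappa^{++}=\lambda$ in $W$, and Corollary 5 applies to $W$.

Force over $W$ with the poset from Fact A. Cardinals are preserved, and $\kappa$ becomes a strong limit of cofinality $\delta$. There are only $\lambda^\kappa=\lambda$ nice names for subsets of $\kappa$, so $2^\kappa=\kappa^{++}=\lambda$ still holds. The poset is $\kappa$-centered, so $\mathrm{TP}(\kappa^{++})$ holds by Corollary 5. ∎

## 5. A direct proof of Proposition 6

This section does not involve trees. It uses Woodin's method of altering a Cohen generic (see [2]), and Ben Shalom's idea [1] of pulling back a single Cohen generic along an injection whose small pieces lie in the target model.

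Apply Fact B to the set $V_{\lambda+1}$. After adjusting $\ell$, we have $\ell:\kappa\to\kappa$ and $j:V\to M$ with critical point $\kappa$, $V_{\lambda+1}\in M$ and $j(\ell)(\kappa)=\lambda$. Passing to the derived extender, we may assume
$$M=\{j(f)(a): f\in V,\ \operatorname{dom}f=V_\kappa,\ a\in V_{\lambda+1}\}.\tag{2}$$
Then $M$ is closed under $\kappa$-sequences, since a $\kappa$-sequence from $V_{\lambda+1}$ is coded by one element of $V_{\lambda+1}$. Let $\rho=|V_{\lambda+1}|^M<j(\kappa)$.

Let $\mathbb P$ be the Easton iteration of length $\kappa$ that forces with $\mathbb M(\alpha,\ell(\alpha))$ whenever $\alpha$ is Mahlo, $\ell[\alpha]\subseteq\alpha$ and $\ell(\alpha)>\alpha$ is inaccessible, and is trivial elsewhere. It is $\kappa$-cc and has size $\kappa$, so it preserves $\kappa^{<\kappa}=\kappa$. In $M$,
$$j(\mathbb P)=\mathbb P*\dot{\mathbb M}(\kappa,\lambda)*\dot{\mathbb R}.$$
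The tail $\dot{\mathbb R}$ is forced to be $\rho^+$-closed, because the next nontrivial stage is inaccessible in $M$ and above $\lambda$.

Let $W=V[G][m]$ be an extension by $\mathbb P*\dot{\mathbb M}(\kappa,\lambda)$, with Cohen part $g:\lambda\to2$. Put $M_1=M[G][m]$. By Lemma 4(1), every $\kappa$-sequence of ordinals in $W$ lies in the $\kappa^+$-cc extension $V[G][g]$, so it has a nice name of size $\kappa$, which lies in $M$. Thus $M_1$, and each generic extension of it inside $W$, is closed under $\kappa$-sequences in $W$. From now on we work in $W$.

**Step 1: lifting through $G$.** Regard $\mathbb R$ as a poset on $j(\kappa)$. By (2), each of its dense open subsets in $M_1$ has a name $j(f)(a)$, with $f:V_\kappa\to V_{\kappa+1}$ in $V$ and $a\in V_{\lambda+1}$. For fixed $f$, the dense open sets so named form a family of size at most $\rho$ in $M_1$, so their intersection $D_f$ is dense.

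There are $(2^\kappa)^V<\lambda$ functions $f$, hence at most $\kappa^+$ in $W$. Since $\mathbb R$ is $\kappa^+$-closed in $W$, some decreasing sequence meets every $D_f$. It generates an $M_1$-generic filter $H$, and $j$ lifts to
$$j:V[G]\to M_2=M_1[H].$$
The same argument over $M_2$ gives a function $k:\lambda\times\kappa^+\times j(\kappa)\to2$ that is generic over $M_2$ for the Cohen poset of partial functions of size less than $j(\kappa)$.

**Step 2: lifting through $g$.** Call $y\subseteq\lambda$ *small* if $y\in V[G]$ and $|y|\le\kappa$. Every $z\subseteq j(\lambda)$ of size at most $j(\kappa)$ in $M_2$ is contained in $j(y)$ for some small $y$. Indeed, by (2), $z=j(f)(a)$ for some $f\in V[G]$ with domain of size $\kappa$ and small values, and we can take $y=\bigcup\operatorname{ran}f$.

By the chain condition, a function $j(\lambda)\to2$ is therefore $j(\mathbb A_\lambda)$-generic over $M_2$ as soon as its restriction to each such $j(y)$ is generic.

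Each $\beta<\lambda$ has size at most $\kappa^+$. Using the covering in Lemma 4(1), write $\beta$ as an increasing union of small sets $y_{\beta,i}$, $i<\kappa^+$. Put
$$z_{\beta,i}=j(y_{\beta,i})\setminus\Big(\sup j[\beta]\ \cup\ \bigcup_{i'<i}j(y_{\beta,i'})\Big).$$
These sets are pairwise disjoint. By closure under $\kappa$-sequences, each belongs to $M_2$, where it has size at most $j(\kappa)$.

*For small $y$, the set $j(y)$ is covered by at most $\kappa$ of the $z_{\beta,i}$.* To see this, take $\xi\in j(y)$, and let $\beta<\lambda$ be least with $\xi<j(\beta)$. Then $\xi\in j(y\cap\beta)$, so $\beta$ is the least ordinal that includes $y\cap\beta$. As $y$ has at most $\kappa$ initial segments, at most $\kappa$ values of $\beta$ occur. For each of them fix $i_\beta<\kappa^+$ with $y\cap\beta\subseteq y_{\beta,i_\beta}$. Then $\xi\in z_{\beta,i}$ for some $i\le i_\beta$, as required.

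In particular, the $z_{\beta,i}$ partition $j(\lambda)$. Let $\varphi$ be a function on $j(\lambda)$ that maps each $z_{\beta,i}$ into $\{\beta\}\times\{i\}\times j(\kappa)$ by an injection in $M_2$. For small $y$, the injection $\varphi\restriction j(y)$ is a union of at most $\kappa$ elements of $M_2$, so it lies in $M_2$. Hence $(k\circ\varphi)\restriction j(y)$ is generic over $M_2$.

Define $g^*:j(\lambda)\to2$ by $g^*(j(\gamma))=g(\gamma)$ for $\gamma<\lambda$, and $g^*=k\circ\varphi$ elsewhere. Within $j(y)$, this changes $k\circ\varphi$ on a subset of $j[y]$. That subset has size at most $\kappa$, so it lies in $M_2$, and flipping the values on it preserves genericity. Thus $g^*$ is generic over $M_2$. It extends $j(a)=j[a]$ for every condition $a\subseteq g$, so $j$ lifts in $W$ to
$$j:V[G][g]\to M_3=M_2[g^*].$$

**Step 3: the measures.** The models $V[G][g]$, $M_3$ and $W$ have the same subsets of $\kappa$. So $U=\{X\subseteq\kappa:\kappa\in j(X)\}$ is a normal measure in $W$. It is coded by a subset of $\lambda$, which has a name in $V_{\lambda+1}\subseteq M$. Hence $U\in M_3$.

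In $V[G][g]$, choose for each $\alpha<\kappa$ a $\lhd$-increasing sequence $E(\alpha)$ of normal measures on $\alpha$, possibly empty, that has no proper end-extension of the same kind. Then $j(E)(\kappa)=\langle U_\sigma:\sigma<\tau\rangle$ is such a sequence on $\kappa$ in $M_3$. Suppose $\tau<\kappa$. For $\sigma<\tau$ and $X\subseteq\kappa$ we have $j(\sigma)=\sigma$ and $j(X)\cap\kappa=X$, so
$$X\in U_\sigma\iff\{\alpha:X\cap\alpha\in E(\alpha)_\sigma\}\in U.$$
Thus $U_\sigma\lhd U$ in $M_3$ for all $\sigma<\tau$, and $U$ extends the sequence, a contradiction.

Therefore $\tau\ge\kappa$. Since $M_3\subseteq W$ and the two models have the same subsets of $\kappa$, the sequence $\langle U_\sigma:\sigma<\kappa\rangle$ is a $\lhd$-increasing sequence of normal measures in $W$. ∎
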